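# Term graphs by unfolding: a short proof of Garner's equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garner identified the term graphs over a signature with the coalgebras of a comonad of labelled trees. We prove this in three short steps. The key observation is that the labelled trees themselves form a term graph, into which every well-founded term graph unfolds uniquely. We also show that "acyclic" in the original statement must be read as "well-founded", and we extend the theorem to every endofunctor of sets for which the comonad is defined.

## 1. The theorem and its background

A *signature* $\Sigma$ is a set of symbols $\alpha$ with arities $|\alpha|\in\mathbb N$. Its endofunctor on sets is $F_\Sigma X=\sum_{\alpha\in\Sigma}X^{|\alpha|}$.

A *term graph* over $\Sigma$ is a set $B$ of nodes with a subset $A$ of *inputs*. Every other node $v$ is *internal*, and has a label $\ell(v)\in\Sigma$ and children $\varphi_1v,\dots,\varphi_{|\ell(v)|}v\in B$. A *homomorphism* is a function on nodes that preserves inputs, internal nodes, labels and $i$-th children. These are Definitions 3.1 and 3.2 of [G].

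A term graph is *acyclic* if no node is a proper descendant of itself. It is *well-founded* if there is no infinite sequence of nodes, each a child of the one before. For finite graphs the two conditions agree.

Garner associates to a suitable endofunctor $F$ a comonad on the arrow category. Its coalgebras form the category $\mathbf{ATG}(F)$ of *abstract term graphs*, recalled in Section 2. His main theorem [G, Proposition 3.3] is the following.

**Theorem 1.** *For every signature $\Sigma$, the category of well-founded term graphs over $\Sigma$ is equivalent to $\mathbf{ATG}(F_\Sigma)$.*

The sets of symbols, inputs and nodes may all be infinite.

**A necessary correction.** The statement in [G] says "acyclic" where Theorem 1 says "well-founded". The proof there asserts that each node of an acyclic graph has finitely many descendants. By König's lemma, this holds exactly when the graph is well-founded. So Theorem 1 is precisely what Garner's argument establishes. Section 4 shows that the literal statement is false for every signature on which it differs from Theorem 1.

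**Previous work.** The only proof of Theorem 1 that I know is Garner's. It constructs a functor by recursion on a rank function and justifies it by two inductive calculations. It then checks fullness and essential surjectivity by separate case analyses.

The ideas used below have the following antecedents.

- When there are no inputs, Lemma 2 is an instance of the cofree recursive coalgebra of Uustalu and Vene [UV]. This is dual to Milius's free completely iterative algebra [Mi].
- Step 2 of our proof uses the split-equaliser idea from Beck's theorem [ML, VI.7]. Its concrete meaning already appears in [G, Example 2.2].
- Hora [H] proves a related comonadicity theorem for the finite powerset functor, without inputs.
- For general functors without inputs, the dual of [AMV] describes the comonad's coalgebras by coherent *choices* of solutions to recursion equations.

None of these results, and no result of [G], is assumed here.

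**What is new.** The main contribution is the proof in Section 3. It uses one definition by well-founded recursion and no further induction, and it produces the same equivalence as Garner's. To my knowledge, the counterexample in Section 4 and the extension in Section 5 are also new. Theorem 1 does not depend on those two sections.

## 2. The definition of abstract term graphs

This section unwinds [G, Definitions 2.3 and 2.5].

For a function $f\colon A\to B$, let $Pf$ be the initial algebra of $X\mapsto A+B\times F_\Sigma X$. It is the set of finite trees generated by

$$[a]\quad(a\in A),\qquad\qquad \alpha_b(t_1,\dots,t_n)\quad(\alpha\in\Sigma,\ n=|\alpha|,\ b\in B,\ t_i\in Pf).$$

The comonad sends $f$ to the function $\gamma\colon A\to Pf$ given by $a\mapsto[a]$. It has a counit $\rho\colon Pf\to B$, an action $P(h,k)\colon Pf\to Pf'$ on commutative squares $(h,k)\colon f\to f'$, and a comultiplication $\sigma\colon Pf\to P\gamma$. For $t=\alpha_b(t_1,\dots,t_n)$, these are given by

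$$
\begin{aligned}
\rho[a]&=fa, & \rho t&=b,\\
P(h,k)[a]&=[ha], & P(h,k)t&=\alpha_{kb}\bigl(P(h,k)t_1,\dots,P(h,k)t_n\bigr),\\
\sigma[a]&=[a], & \sigma t&=\alpha_t(\sigma t_1,\dots,\sigma t_n).
\end{aligned}\tag{1}
$$

(In the last formula, Garner's definition literally has the subscript $\alpha_b(\rho\sigma t_1,\dots,\rho\sigma t_n)$. The map in (1) visibly satisfies $\rho\sigma=1$, so it satisfies his defining equation and is his map.)

An *abstract term graph* is a function $f\colon A\to B$ together with $s\colon B\to Pf$ such that $sf=\gamma$, $\rho s=1$ and $P(1,s)\,s=\sigma s$. A morphism is a square $(h,k)$ with $s'k=P(h,k)\,s$.

Since $sf=\gamma$ is injective, so is $f$. Renaming $a$ as $fa$, we may assume up to isomorphism that $f$ is an inclusion. Then $h$ is the restriction of $k$, and we can drop $f$ and $h$ from the notation.

So define a *pair* to be a set $B$ with a subset $A$ of inputs. A *map of pairs* is a function that sends inputs to inputs. Write $PB$ for $Pf$ and $Pk$ for $P(h,k)$. Regard $PB$ as a pair whose inputs are the trees $[a]$, identified with the elements of $A$. From (1) we read off

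$$\rho\circ Pk=k\circ\rho,\qquad \rho\circ\sigma=1.\tag{2}$$

Thus $\mathbf{ATG}(F_\Sigma)$ is equivalent to the following category. An object, called a *coalgebra*, is a map of pairs $s\colon B\to PB$ with

$$\rho\circ s=1,\qquad Ps\circ s=\sigma\circ s.\tag{3}$$

The condition $sa=[a]$ is automatic, because $sa$ is an input and $\rho sa=a$. A morphism $(B,s)\to(B',s')$ is a map of pairs $k$ with $s'\circ k=Pk\circ s$.

## 3. The proof

For any pair $B$, **make $PB$ itself a term graph**: give the node $\alpha_b(t_1,\dots,t_n)$ the label $\alpha$ and the children $t_1,\dots,t_n$. This graph is well-founded, and the formulas (1) say that **$Pk$ and $\sigma$ are homomorphisms**.

For a map $u$ into $PB$, call $\rho\circ u$ its *root*.

**Lemma 2 (unique unfolding).** *Let $G$ be a well-founded term graph. Every map of pairs $k\colon G\to B$ is the root of exactly one homomorphism $u\colon G\to PB$.*

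*Proof.* The requirements on $u$ say exactly that

$$ua=[ka],\qquad uv=\ell(v)_{kv}\bigl(u\varphi_1v,\dots,u\varphi_{|\ell(v)|}v\bigr)$$

for inputs $a$ and internal nodes $v$. This is a definition by well-founded recursion. ∎

**Proof of Theorem 1.** Say that a well-founded term graph and a coalgebra $s$ on the same pair $B$ *match* if $s\colon B\to PB$ is a homomorphism.

*Step 1. Each well-founded graph matches exactly one coalgebra.* By Lemma 2, there is exactly one homomorphism $s\colon B\to PB$ with $\rho s=1$. By (2), the homomorphisms $Ps\circ s$ and $\sigma\circ s$ both have root $s$. Lemma 2 makes them equal, so $s$ is a coalgebra.

*Step 2. Each coalgebra matches exactly one well-founded graph.* For a coalgebra $s$ we have

$$s(B)=\{t\in PB:\ Ps(t)=\sigma(t)\}.$$

The inclusion $\subseteq$ is (3). Conversely, applying $\rho$ to $Ps(t)=\sigma(t)$ gives $s(\rho t)=t$.

Two homomorphisms that agree at a node agree at its children. Hence $s(B)$ is closed under children, and is a well-founded subgraph of $PB$. The map $s\colon B\to s(B)$ is an isomorphism of pairs, with inverse $\rho$. So exactly one graph structure on $B$ makes $s$ a homomorphism, namely the one copied from $s(B)$.

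*Step 3. The morphisms agree.* Give the coalgebras $(B,s)$ and $(B',s')$ their matching graphs. For a map of pairs $k\colon B\to B'$,

$$k\text{ is a homomorphism}\iff s'k\text{ is a homomorphism}\iff s'k=Pk\circ s.$$

The first equivalence holds because $s'$ is an isomorphism onto a subgraph. The second holds because $s'k$ has root $k$, while $Pk\circ s$ is the unique homomorphism with root $k$, by (2) and Lemma 2.

Matching is therefore an isomorphism between the category of well-founded term graphs and the category of coalgebras on pairs. The latter is equivalent to $\mathbf{ATG}(F_\Sigma)$. ∎

### Comparison with the original proof

Both proofs start from the formulas (1). Garner treats $PB$ as a set of terms and calculates inside it. Once $PB$ is treated as a graph, the equations to be proved are equations between homomorphisms, and can be checked on roots.

| Task | In [G] | Here |
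|---|---|---|
| Define $s$ | Rank function and recursion | Recursion (Lemma 2) |
| Coassociativity | Inductive calculation | Both sides have root $s$ |
| Functoriality | Second inductive calculation | Both sides have root $k$ |
| Fullness | Case analysis and comparison of expanded terms | Step 3 read backwards |
| Essential surjectivity | Case analyses, expanding the coalgebra law two levels deep | $s(B)$ is where two homomorphisms agree |
| The recovered graph is well-founded | Depth function | It is a subgraph of $PB$ |

Our proof does not use the comonad laws [G, Proposition 2.4]. On pairs, they follow from it. Lemma 2 says that $P$ is right adjoint to the forgetful functor from well-founded graphs to pairs. By (2), the comonad of this adjunction is $(P,\rho,\sigma)$.

## 4. Why "acyclic" must mean "well-founded"

If all symbols of $\Sigma$ are constants, then every term graph is well-founded, and the literal statement in [G] is Theorem 1. In every other case the literal statement fails, and no other choice of comonad can repair it.

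**Proposition 3.** *Suppose $\Sigma$ has a symbol $\alpha$ of positive arity. Then the category of all acyclic term graphs over $\Sigma$ is not equivalent to the category of coalgebras of any comonad on the arrow category of sets.*

*Proof.* Any such category of coalgebras has a terminal object, namely the cofree coalgebra on the terminal arrow $1\to1$. We show that there is no terminal acyclic graph.

Let $Z$ have the integers as nodes and no inputs. Label every node $n$ by $\alpha$, and let all its children be $n-1$. Then $Z$ is acyclic, and the shift $\tau(n)=n-1$ is a homomorphism $Z\to Z$.

Suppose $T$ is a terminal acyclic graph, and let $u\colon Z\to T$ be the unique homomorphism. Then $u\tau=u$. So the node $u(0)=u(-1)$ is its own child, which contradicts acyclicity. ∎

## 5. The same proof for arbitrary set functors

Let $F$ be any endofunctor of sets for which the initial algebras of all functors $A+B\times F(-)$ exist. This is exactly the hypothesis under which $\mathbf{ATG}(F)$ is defined. We assume no preservation properties.

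An *$F$-graph* is a pair $A\subseteq B$ with a function $c\colon B\setminus A\to FB$. A homomorphism is a function $k$ that preserves inputs and internal nodes, and satisfies $c'(kv)=Fk(cv)$ for internal $v$.

A *recursion problem* on an $F$-graph is a set $X$ with functions $g\colon A\to X$ and $e\colon(B\setminus A)\times FX\to X$. A *solution* is a function $x\colon B\to X$ with

$$xa=ga,\qquad xv=e\bigl(v,Fx(cv)\bigr).$$

Call the graph *recursive* if every problem has exactly one solution. For $A=\emptyset$ this is the standard notion of a parametrically recursive coalgebra; see [AMM].

**Theorem 4.** *The category $\mathbf{ATG}(F)$ is equivalent to the category of recursive $F$-graphs.*

By Lambek's lemma, the structure map of an initial algebra is invertible. So each element of $Pf$ is uniquely of the form $[a]$ or $\theta(b,w)$, with $b\in B$ and $w\in FPf$. In particular $\gamma$ is injective, and the reduction to pairs still applies. On inputs, Garner's maps are as in (1). On $t=\theta(b,w)$ they are

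$$\rho t=b,\qquad Pk(t)=\theta\bigl(kb,F(Pk)w\bigr),\qquad \sigma t=\theta\bigl(\theta(b,F(\rho\sigma)w),\,F\sigma(w)\bigr).$$

The last formula shows that $\rho\sigma$ is an endomorphism of the initial algebra, hence the identity. So (2) holds. Make $PB$ an $F$-graph by setting $c(\theta(b,w))=w$. Then $Pk$ and $\sigma$ are again homomorphisms.

We need substitutes for the facts that $PB$ and its subgraphs are well-founded.

**Lemma 5.**

1. *The graph $PB$ is recursive.*
2. *If an $F$-graph $B$ has a homomorphism $s\colon B\to PB$ with $\rho s=1$, then $B$ is recursive.*

*Proof.* (1) We use the usual reduction of primitive recursion to iteration. Given a problem $(X,g,e)$ on $PB$, make $PB\times X$ an algebra for $A+B\times F(-)$ by

$$a\mapsto([a],g[a]),\qquad (b,w)\mapsto\bigl(t,e(t,F\pi_2(w))\bigr),\quad\text{where }t=\theta(b,F\pi_1(w)).$$

The projection $\pi_1$ is an algebra map, so every algebra map $PB\to PB\times X$ has the form $\langle1,x\rangle$. Such a function is an algebra map exactly when $x$ is a solution. Initiality gives the claim.

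(2) Given a problem $(X,g,e)$ on $B$, define one on $PB$. Put $g'[a]=ga$. Put $e'(t,w)=e(\rho t,w)$ if $\rho t$ is internal, and $e'(t,w)=g(\rho t)$ otherwise. Let $y$ be its solution. Since $s$ is a homomorphism and $\rho s=1$, the function $ys$ solves the original problem.

For uniqueness, change $e'(t,w)$ to $y(t)$ at every internal $t\notin s(B)$. Any solution $x$ on $B$ yields a solution $\bar x$ of this changed problem: put $\bar x(sb)=xb$, and put $\bar x=y$ outside $s(B)$. By (1), $\bar x$ is uniquely determined. Hence so is $x=\bar xs$. ∎

*Proof of Theorem 4.* Lemma 2 holds for recursive $G$, because its requirements form the recursion problem $ga=[ka]$, $e(v,w)=\theta(kv,w)$.

Steps 1 and 3 carry over. In Step 3 we may cancel $s'$ because it preserves both kinds of node and $Fs'$ has the left inverse $F\rho$.

For Step 2, let $s$ be a coalgebra and let $v$ be internal. Since $\rho s=1$, we have $sv=\theta(v,w)$ for some $w$. The second equation of (3) gives $F(Ps)(w)=F\sigma(w)$. Applying $F\rho$ and using (2), we obtain

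$$Fs\bigl(F\rho(w)\bigr)=w.$$

So setting $cv=F\rho(w)$ makes $s$ a homomorphism. This is the only possible choice, since $Fs$ is injective. The resulting graph is recursive by Lemma 5. ∎

Theorem 4 covers the operations with unordered inputs and the infinitary operations discussed without proof in [G, Section 4]. For these functors, as for $F_\Sigma$, recursive means well-founded. One direction is well-founded recursion. For the other, take $X=\{0,1\}$ and $g=1$, and let $e$ be the conjunction of the children's values. The constant function $1$ is a solution. So is the indicator function of the nodes from which no infinite path starts. In a recursive graph these two solutions coincide, so the graph is well-founded.
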